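\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof that a linear inequality of subgraph statistics can be hard to test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A property tester has to decide, from a small random sample, whether a graph has a given property or is far from having it. Goldreich and Shinkar conjectured that a sample of bounded size suffices whenever the property is defined by a linear inequality between induced subgraph densities. Gishboliner, Shapira and Stagni disproved this by finding an inequality whose testing requires a sample of more than $n^{0.01}$ vertices.

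We give a short, self-contained proof of their theorem, which also raises the bound to $\sqrt{n}/100$. The proof compares an arbitrary graph satisfying the inequality with a random blowup of one of its own induced subgraphs. It needs neither the Chung--Graham--Wilson theorem nor a concentration inequality; its only tools are Cauchy--Schwarz and the union bound.
\end{abstract}

\section{Introduction}

Property testing, initiated in \cite{RS,GGR}, asks how much of an object must be read in order to tell whether it has a property or is far from having it. We work in the {\em dense graph model}. An $n$-vertex graph is {\em $\varepsilon$-far} from a graph property $\Pi$ if no graph in $\Pi$ can be obtained from it by fewer than $\varepsilon n^2$ edge additions and deletions.\footnote{The definition in \cite{GSS} counts entries of the adjacency matrix, of which each edge has two. A graph that is $\varepsilon$-far in our sense is also $\varepsilon$-far in that sense, so our lower bound holds under both conventions.} An {\em $\varepsilon$-tester} for $\Pi$ queries the adjacency matrix of its input. It must accept each graph in $\Pi$ with probability at least $\frac23$, and each $\varepsilon$-far graph with probability at most $\frac13$.

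A tester is {\em canonical}, with {\em sample complexity} $s(n)$, if on an $n$-vertex input $G$ it picks a uniformly random set $S$ of $s(n)$ vertices and answers according to $n$ and the isomorphism type of $G[S]$. Goldreich and Trevisan \cite[Theorem 2]{GT} proved that a graph property with an $\varepsilon$-tester making $q(n)$ queries has a canonical $\varepsilon$-tester with sample complexity $O(q(n))$. A property is {\em testable} if for every $\varepsilon>0$ it has an $\varepsilon$-tester whose number of queries is bounded independently of $n$.

For an $h$-vertex graph $H$, let $p(H,G)$ be the probability that a uniformly random set of $h$ vertices of $G$ induces a copy of $H$. A rational number $b$ and nonnegative rational weights $w_H$, one for each isomorphism type of $h$-vertex graphs, define the property
\[
\Pi_{h,w,b}=\Big\{G:\ \sum_{H} w_H\cdot p(H,G)\le b\Big\}.
\]
When $b=0$ this amounts to forbidding finitely many induced subgraphs, and such properties are testable by a theorem of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}. For general $b$, Goldreich and Shinkar \cite{GS} considered {\em proximity oblivious testers} (POTs), a notion going back to Goldreich and Ron \cite{GR}. A POT makes a constant number of queries, accepts graphs in the property with probability at least some constant $c$, and accepts $\varepsilon$-far graphs with probability at most $c-f(\varepsilon)$, where $f(\varepsilon)>0$ for all $\varepsilon>0$. By repetition, a property with a POT is testable.

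\begin{conjecture}[{\cite[Open Problem 3.11]{GS}}]\label{conj:GS}
For all $h$, $w$ and $b$ as above, there is a POT for $\Pi_{h,w,b}$.
\end{conjecture}

The main result of Gishboliner, Shapira and Stagni \cite[Theorem 2]{GSS} refutes this conjecture. It is the following theorem with the bound $s(n)>n^{0.01}$. Our aim is to give a simpler proof, and the bound $\sqrt n/100$ comes out of it at no extra cost. We write $\overline{H}$ for the complement of $H$.

\begin{theorem}\label{thm:main}
Let $K_4$, $C_4$, $P_4$ and $K_{1,3}$ be the clique, cycle, path and star on four vertices. Let $D_4$ be $K_4$ with one edge removed, and let $P_3$ be a two-edge path together with an isolated vertex. Let $\Pi=\Pi_{4,w,5/16}$, where the weights are as follows.
\begin{center}
\def\arraystretch{1.5}
\begin{tabular}{|r||c|c|c|c|c|c|c|c|c|c|c|}
\hline
$H$ & $K_4$ & $\overline{K_4}$ & $D_4$ & $\overline{D_4}$ & $P_3$ & $\overline{P_3}$ & $C_4$ & $\overline{C_4}$ & $K_{1,3}$ & $\overline{K_{1,3}}$ & $P_4$\\
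\hline
$w_H$ & $1$ & $\frac12$ & $\frac5{12}$ & $\frac5{12}$ & $\frac13$ & $\frac16$ & $\frac12$ & $\frac13$ & $\frac14$ & $\frac14$ & $\frac14$\\
\hline
\end{tabular}
\end{center}
Then the sample complexity of any canonical $0.1$-tester for $\Pi$ satisfies, for all $n\ge4$,
\[
s(n)>\max\big\{n^{0.01},\ \sqrt n/100\big\}.
\]
\end{theorem}

By the result of \cite{GT} quoted above, it follows that $0.1$-testing $\Pi$ takes $\Omega(\sqrt n)$ queries, whether or not the tester is canonical.

The only earlier proof of a polynomial bound that we know of is the one in \cite{GSS}, and it has two parts. The first shows that blowups of small graphs are far from $\Pi$, using a quantitative form of the Chung--Graham--Wilson theorem on quasirandom graphs \cite{CGW}. The second finds a small graph and an $n$-vertex member of $\Pi$ whose samples the tester treats alike. This is done by matching both graphs to $G(n,1/2)$: a polynomial lower bound on $\PP[G(n,1/2)\in\Pi]$ is played against an exponential tail bound from Azuma's inequality.

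Our main observation is that the second part can be dropped. Take {\em any} $n$-vertex graph $G\in\Pi$, choose $m$ of its vertices at random, and blow up the graph they induce to $n$ vertices. Unless a sample hits some part of the blowup twice, it is distributed exactly as a sample from $G$. So we need no information about the subgraph statistics of $G$; it is enough that $G$ exists.

The first part also has a direct replacement. Up to an error of $O(1/n)$, the inequality defining $\Pi$ says that a certain sum of squares is nonpositive. It shows at once that in a member of $\Pi$, typical degrees are close to $n/2$ and typical codegrees are close to $n/4$. Two typical neighborhoods therefore differ in about $n/2$ vertices, whereas two vertices in one part of a blowup have equal neighborhoods. This keeps blowups far from $\Pi$ even when $m$ is linear in $n$.

Several ingredients come from earlier work. The property $\Pi$, the content of Lemma \ref{lem:phi}, and the use of blowups and of a collision bound to fool a tester for $\Pi$ are from \cite{GSS}. Comparing a graph with a blowup of its own random induced subgraph is a device from isomorphism testing: Fischer and Matsliah \cite{FM} used it to prove an $\Omega(\sqrt n)$ lower bound for that problem (see also Fischer \cite{Fischer}). Controlling codegrees by their second moment is standard in the study of pseudorandom graphs \cite{Thomason,CGW}. Blowups of graphs with well-separated neighborhoods were used for testing lower bounds by Goldreich, Krivelevich, Newman and Rozenberg \cite{GKNR}. Our contribution is to combine these ideas into a short proof, which does not rely on any result of the cited papers.

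\paragraph{Paper overview:}
Section \ref{sec:proof} contains the entire proof of Theorem \ref{thm:main}. We do not revisit the separate result of \cite{GSS} on size-oblivious POTs and the removal property.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $n\ge4$ and an $n$-element set $V$. The graphs $G$ and $\Gamma$ below have vertex set $V$, and $N_G(u)$ is the neighborhood of $u$ in $G$. We begin by rewriting the definition of $\Pi$, as in \cite{GSS}. If $G$ has adjacency matrix $(a_{uv})$, put
\[
g(u,x,v,y)=2a_{ux}a_{xv}a_{vy}a_{yu}-a_{ux}+\frac38\qquad (u,x,v,y\in V),
\]
and let $\phi(G)$ be the average of $g$ over all quadruples of {\em distinct} vertices.

\begin{lemma}\label{lem:phi}
$G\in\Pi$ if and only if $\phi(G)\le0$. Moreover, some graph on $V$ belongs to $\Pi$.
\end{lemma}

\begin{proof}
For a $4$-vertex graph $H$, let $e(H)$ be its number of edges and $r(H)$ its number of $4$-cycles. Thus $r(K_4)=3$, $r(D_4)=r(C_4)=1$, and $r(H)=0$ otherwise. The table in Theorem \ref{thm:main} says precisely that
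\[
w_H=\frac{r(H)}3-\frac{e(H)}{12}+\frac12 .
\]
The average of $g$ over the orderings of a $4$-set inducing $H$ is $\frac23r(H)-\frac16e(H)+\frac38=2(w_H-\frac5{16})$. Hence $\phi(G)=2\big(\sum_H w_H\, p(H,G)-\frac5{16}\big)$, which proves the first assertion. For a uniformly random graph $G$ on $V$ we have $\EE[\phi(G)]=\frac2{16}-\frac12+\frac38=0$, so some graph has $\phi(G)\le 0$.
\end{proof}

If repeated vertices are allowed, the average of $g$ becomes a sum of squares. To state this, define the normalized degrees and codegrees of $G$ by
\[
d(u)=\frac{|N_G(u)|}{n},\qquad c(u,v)=\frac{|N_G(u)\cap N_G(v)|}{n}.
\]
We write $\EE_u$ and $\EE_{u,v}$ for averages over $V$ and over all of $V^2$, respectively.

\begin{lemma}\label{lem:squares}
If $G\in\Pi$, then
\[
\EE_u\Big[\big(d(u)-\tfrac12\big)^2\Big]+2\,\EE_{u,v}\Big[\big(c(u,v)-\tfrac14\big)^2\Big]\le\frac{33}{4n}.
\]
\end{lemma}

\begin{proof}
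Counting walks of length two gives $\EE_{u,v}[c(u,v)]=\EE_u[d(u)^2]$. These two terms cancel when the squares are expanded, so the left-hand side equals
\[
2\,\EE_{u,v}[c(u,v)^2]-\EE_u[d(u)]+\frac38=\frac1{n^4}\sum_{u,x,v,y\in V}g(u,x,v,y).
\]
By Lemma \ref{lem:phi}, the quadruples of distinct vertices contribute at most $0$ to this sum. There are at most $6n^3$ other quadruples, and each has $g\le 2a_{ux}-a_{ux}+\frac38\le\frac{11}8$. As $6\cdot\frac{11}{8}=\frac{33}4$, the lemma follows.
\end{proof}

We next deduce that blowups are far from $\Pi$, whatever the sizes of their parts. Set
\[
m=\max\big\{1,\lfloor n/10^4\rfloor\big\}.
\]

\begin{lemma}\label{lem:far}
If the vertices of $\Gamma$ have at most $m$ distinct neighborhoods, then $\Gamma$ is $0.1$-far from $\Pi$.
\end{lemma}

\begin{proof}
Let $G\in\Pi$ be arbitrary. We must show that $|E(G)\triangle E(\Gamma)|\ge0.1n^2$. If $m=1$ then $\Gamma$ has no edges, since adjacent vertices have different neighborhoods, while $\phi(G)\le0$ forces $G$ to have at least $\frac38\binom n2\ge\frac9{64}n^2$ edges. So assume that $1<m\le n/10^4$.

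Partition $V$ into nonempty classes $V_1,\dots,V_k$, with $k\le m$, according to neighborhoods in $\Gamma$. Let $\delta(u)=|N_G(u)\triangle N_\Gamma(u)|/n$. If $u$ and $v$ lie in the same class, then $N_\Gamma(u)=N_\Gamma(v)$, and the triangle inequality gives
\begin{equation}\label{eq:triangle}
\delta(u)+\delta(v)\ \ge\ \frac{|N_G(u)\triangle N_G(v)|}{n}\ =\ d(u)+d(v)-2c(u,v).
\end{equation}
Let $\mu$ be the probability distribution on $V^2$ that gives mass $\frac1{n|V_i|}$ to each pair in $V_i\times V_i$, for $1\le i\le k$. Both of its marginals are uniform, and $\sum_{u,v}\mu(u,v)^2=k/n^2$. Averaging \eqref{eq:triangle} with respect to $\mu$ and dividing by $2$, we get
\[
\EE_u[\delta(u)]\ \ge\ \frac14+\EE_u\big[d(u)-\tfrac12\big]-\sum_{u,v}\mu(u,v)\big(c(u,v)-\tfrac14\big).
\]
Cauchy--Schwarz and Lemma \ref{lem:squares} bound the last two terms:
\begin{align*}
\Big|\EE_u\big[d(u)-\tfrac12\big]\Big|&\le\sqrt{\frac{33}{4n}}<0.029,\\
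\Big|\sum_{u,v}\mu(u,v)\big(c(u,v)-\tfrac14\big)\Big|&\le\sqrt{\frac k{n^2}\sum_{u,v}\big(c(u,v)-\tfrac14\big)^2}\le\sqrt{\frac{33m}{8n}}<0.021.
\end{align*}
Hence $\EE_u[\delta(u)]>0.2$, and so $|E(G)\triangle E(\Gamma)|=\frac{n^2}2\,\EE_u[\delta(u)]>0.1n^2$.
\end{proof}

It remains to show that a small sample cannot tell a member of $\Pi$ from such a blowup.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal T$ be a canonical $0.1$-tester for $\Pi$, and write $s=s(n)$. We claim that $s(s-1)\ge m$. Suppose not.

By Lemma \ref{lem:phi}, we may fix a graph $G\in\Pi$ on $V$. Choose a uniformly random $m$-element set $W\subseteq V$, and then a uniformly random function $\pi\colon V\to W$. Define a graph $\Gamma$ on $V$ by
\[
uv\in E(\Gamma)\iff\pi(u)\pi(v)\in E(G).
\]
The set $N_\Gamma(u)$ depends only on $\pi(u)$. By Lemma \ref{lem:far}, every outcome $\Gamma$ is therefore $0.1$-far from $\Pi$, so $\mathcal T$ accepts the random input $\Gamma$ with probability at most $\frac13$.

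Let $S$ be the sample of $\mathcal T$, which is independent of $\pi$, and let $\mathcal I$ be the event that $\pi$ is injective on $S$. Two distinct vertices have the same image with probability $1/m$, so
\[
\PP[\mathcal I]\ge1-\frac{s(s-1)}{2m}>\frac12 .
\]
When $\mathcal I$ holds, $\Gamma[S]$ is isomorphic to $G[\pi(S)]$. Moreover, conditioned on $\mathcal I$, the set $\pi(S)$ is a uniformly random $s$-element subset of $V$. Indeed, replacing $\pi$ by $\sigma\circ\pi$, for a fixed permutation $\sigma$ of $V$, changes neither the distribution of $(S,\pi)$ nor the event $\mathcal I$. Consequently
\[
\PP[\mathcal T\text{ accepts }\Gamma]\ \ge\ \PP[\mathcal I]\cdot\PP[\mathcal T\text{ accepts }G]\ >\ \frac12\cdot\frac23=\frac13 .
\]
This contradiction proves the claim.

The claim gives $s\ge2$ and $s^2\ge m+2>n/10^4$, so $s>\sqrt n/100$. Finally, $n^{0.01}<2$ when $n<2^{100}$, and $n^{0.01}<\sqrt n/100$ when $n\ge2^{100}$. Thus $s>n^{0.01}$ as well.
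\end{proof}

The last proof used just two facts about $\Pi$: that it has a member on $n$ vertices, and that every $n$-vertex blowup of an $m$-vertex graph is far from it. Any property with these two features requires samples of more than $\sqrt m$ vertices. Since necessarily $m<n$, this argument cannot give a bound of order larger than $\sqrt n$. We do not prove a matching upper bound, and so do not settle the question, raised in \cite{GSS}, of the optimal sample complexity of testing $\Pi$.

\end{document}
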